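# A short proof of Kulikov's eigenvalue estimates before the plunge region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulikov determined, up to constants in the exponent, how close to 1 the leading eigenvalues of two localization operators are: the time-frequency limiting operator and the coherent state localization to a square. We give short, self-contained proofs of all four of his inequalities. For the first operator, both bounds follow by dividing a band-limited function by a Blaschke product. For the second, they follow from a trace computation and the inequalities of Young and Cauchy–Schwarz.

## 1. Introduction

Write $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$ and $\|f\|_E^2=\int_E|f|^2$. Let $PW$ be the space of $f\in L^2(\mathbb R)$ with $\operatorname{supp}\hat f\subset[-\frac12,\frac12]$, and let $\Pi$ be the orthogonal projection onto it. For an interval $J$ of length $c$, let $\lambda_1(c)\ge\lambda_2(c)\ge\dots$ be the eigenvalues of $1_J\Pi 1_J$.

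Let $\varphi(t)=2^{1/4}e^{-\pi t^2}$ and
$$Vf(x,\omega)=\int f(t)\varphi(t-x)e^{-2\pi it\omega}dt .$$
For an axis-parallel square $Q$ of area $c$, let $\mu_1(c)\ge\mu_2(c)\ge\dots$ be the eigenvalues of $V^*1_QV$.

Throughout, $n$ is an integer with $1\le n<c$, and
$$d=c-n,\qquad L=\log\frac{2c}{d}>\log 2,\qquad D=\frac dL,\qquad \Delta=\sqrt c-\sqrt n .$$

**Theorem K** (Kulikov [K]). *There are $c_0,\eta,\kappa>0$ such that for $c>c_0$:*

- **(K1)** $1-\lambda_n(c)<e^{-\eta D}$ *if* $n<c$;
- **(K2)** $1-\lambda_n(c)>e^{-\kappa D}$ *if* $n<c-\log^2c$;
- **(K3)** $1-\mu_n(c)<e^{-\eta\Delta^2}$ *if* $n<c-c^{0.99}$;
- **(K4)** $1-\mu_n(c)>e^{-\kappa\Delta^2}$ *if* $n<c-\sqrt{c\log c}$.

### Previous proofs

In [K], the four bounds are obtained as follows.

- (K1) uses an almost biorthogonal system adapted to a Whitney decomposition. For $d\le c^{7/8}$ it relies on the theorems of Landau–Widom [LW] and Karnik–Romberg–Davenport [KRD].
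- (K2) uses a Whitney decomposition, a Landau–Kolmogorov inequality, Poisson integrals and Jensen's formula.
- (K3) uses the Lieb–Lebowitz disk packing and the almost orthogonality of shifted Hermite functions.
- (K4) uses subharmonicity in the Fock space.

Kulikov and Dam Larsen [KL] gave a second proof of (K1). They bound the number of eigenvalues in $(\varepsilon,1-\varepsilon)$ using a Whitney decomposition and Schatten quasi-norms; see also [A1] for explicit bounds on this number.

Azimifard [A2] started from the Riemann–Hilbert asymptotics of Bothner, Deift, Its and Krasovsky. He deduced that, for large $c$ and $6\le s\le c^{1/3}$, the number of $\lambda_j(c)$ above $(1+e^{-s})^{-1}$ is
$$c-\pi^{-2}s\log(4\pi^2c/s)+O(s+\log c).$$
This covers the window omitted in (K2), but not the whole range of (K2).

The bounds of Marceca and Romero [MR] for general domains give (K3) up to a logarithmic loss in the exponent.

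### What is new

We prove the following directly, without using any earlier eigenvalue estimate.

**Theorem 1.** *For all $1\le n<c$,*
$$\frac23\,4^{\lfloor D/10\rfloor}\;\le\;\frac{\lambda_n(c)}{1-\lambda_n(c)}\;\le\;81c^2e^{95D},\tag{1}$$
$$\frac1{64}\,e^{-\pi(\Delta+1)^2}\;\le\;1-\mu_n(c)\;\le\;8\,e^{-\pi(\Delta-1)^2/4}.\tag{2}$$

*Theorem 1 implies Theorem K with $\eta=1/20$ and $\kappa=100$.* For (K1), put $m=\lfloor D/10\rfloor$. Then
$$(1-\lambda_n)^{-1}\ge1+\tfrac23 4^m\ge(5/3)^{m+1}>e^{D/20}.$$
For (K2), let $c\ge5$ and $d>\log^2c$. Then $L\le\log c$ and $D>\log c$, so
$$(1-\lambda_n)^{-1}\le 1+81c^2e^{95D}\le c^5e^{95D}<e^{100D}.$$
Finally, (2) gives $e^{-4\Delta^2}<1-\mu_n<e^{-\Delta^2/2}$ when $\Delta\ge10$, and hence when $n\le c-20\sqrt c$. For large $c$ this contains the ranges of (K3) and (K4). ∎

Thus (K3) and (K4) extend to the natural scale $c-n\asymp\sqrt c$, as asked in [K, §8].

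Theorem 1 is proved in Sections 2–4, which are independent of one another. Section 5 is optional. It shows that one more lemma removes the factor $c^2$ from (1) and gives the exact constant $\pi^2$ in the exponent when $\log c\ll d\ll c$.

**Sources of ideas.** Forcing a combination of eigenfunctions to vanish on a set that thins out near the ends of $J$ is the idea of [K], where Nazarov's help is acknowledged. Blaschke products were used to compute $n$-widths by Fisher and Micchelli [FM]. The rational function in Section 2 is of Zolotarev–Newman type [N]; such functions enter [KRD] in a different way, through displacement rank. The step function bound and the trace argument go back to Landau [L1, L2]. Cutting a measure into unit masses is standard in potential theory. The last step of Section 4 is the Gaussian case of Wang's Harnack inequality [W].

### Textbook facts

**Min-max.** Let $P$ be the projection onto a closed subspace $\mathcal H$ of an $L^2$ space, and suppose that $1_EP$ is compact. Then $1_EP1_E$ and $P1_EP$ have the same nonzero eigenvalues, and the $n$-th one equals
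$$\max_{W\subset\mathcal H,\ \dim W=n}\ \min_{0\ne f\in W}\ \|f\|_E^2/\|f\|^2 .$$

**Paley–Wiener** [R, Ch. 19]. The space $PW$ consists of the entire functions of exponential type at most $\pi$ that lie in $L^2(\mathbb R)$.

Let $H^2_\pm$ be the space of functions analytic in $\{\pm\operatorname{Im}z>0\}$ whose $L^2$ norms on horizontal lines are bounded. Their boundary values are exactly the $L^2$ functions with Fourier transform supported in $\pm[0,\infty)$. In particular $H^2_+\perp H^2_-$ in $L^2(\mathbb R)$, and $e^{\pm i\pi z}f\in H^2_\pm$ for $f\in PW$.

**The transform $V$** [G, Ch. 1 and 3]. The map $V:L^2(\mathbb R)\to L^2(\mathbb R^2)$ is an isometry. The projection $VV^*$ has a continuous kernel of modulus $e^{-\pi|z-\zeta|^2/2}$. The function $|V\hat f|$ is $|Vf|$ rotated by a quarter turn.

In Sections 2, 3 and 5 we write
$$a=c/2,\qquad J=(-a,a),\qquad J^c=\mathbb R\setminus J,\qquad \Lambda=\frac{\lambda_n(c)}{1-\lambda_n(c)} .$$
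Thus $\Lambda$ is the max-min of $\|f\|_J^2/\|f\|_{J^c}^2$ over $n$-dimensional subspaces of $PW$. We parametrize $J$ by $x=a\tanh v$, $v\in\mathbb R$.

## 2. The lower bound in (1)

We start from $n+k$ moderately concentrated functions and spend $k$ dimensions to improve their concentration.

**Lemma 1.** *Let $b=p/q$, where $p,q$ are nonzero polynomials with $\deg q\le\deg p=k\le d$. Let $J'\subset J$ be the centred interval of length $n+k$. If $|b|\le\alpha$ on $J'$ and $|b|\ge\beta>0$ on $J^c$, then $\Lambda\ge\frac23(\beta/\alpha)^2$.*

*Proof.* Put $N=n+k$ and divide $J'$ into $N$ unit intervals. Let $u$ take the constant values $u_1,\dots,u_N$ on them and vanish elsewhere. Then
$$\|\Pi u\|^2=\int_{-1/2}^{1/2}\Big(\frac{\sin\pi\xi}{\pi\xi}\Big)^2\Big|\sum_ju_je^{-2\pi ij\xi}\Big|^2d\xi\ \ge\ \frac4{\pi^2}\|u\|^2 .$$
Hence $\lambda_N(N)\ge4/\pi^2>2/5$. So there is an $N$-dimensional subspace of $PW$ on which $\|f\|_{J'}^2\ge\frac25\|f\|^2$.

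The functions in this subspace for which $f/p$ is entire form a space of dimension at least $n$. For each of them, $f/b\in PW$ by the Paley–Wiener theorem, and
$$\|f/b\|_J^2\ge\tfrac25\alpha^{-2}\|f\|^2,\qquad \|f/b\|_{J^c}^2\le\tfrac35\beta^{-2}\|f\|^2 .$$
Since $f\mapsto f/b$ is injective, min-max gives the claim. ∎

Let $m=\lfloor D/10\rfloor$. For the integers $j$ with $|j|\le L+\frac12$, put $x_j=a\tanh j$, and define
$$b(x)=\prod_j\Big(\frac{a(x-x_j)}{a^2-x_jx}\Big)^m .$$
The degree is $k\le(2L+2)m\le5Lm\le d/2$. This is a Blaschke product for the disk $|z|<a$, so $|b|\ge1$ on $J^c$.

On $J$ we have $b=\prod_j\tanh^m(v-j)$. On $J'$,
$$|v|\le\frac12\log\frac{c+n+k}{d-k}\le\frac12\log\frac{4c}{d}\le L .$$
Such a $v$ is within $\frac12$ of one of our integers $j$, so $|b|\le2^{-m}$ on $J'$. Lemma 1 gives $\Lambda\ge\frac234^m$. ∎

## 3. The upper bound in (1)

This time we divide by a Blaschke product for the slit plane $\mathbb C\setminus J^c$. Put
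$$\psi(t)=-\log|\tanh(t/2)|=2\sum_{j\ge1\text{ odd}}\frac{e^{-j|t|}}{j}.$$
This function is positive and even, and it is decreasing and convex on $(0,\infty)$. Also $\psi'(t)=-1/\sinh t$ and $\int_{\mathbb R}\psi=\pi^2/2$.

**Lemma 2.** *For any set of at most $n-1$ distinct real numbers $v_j$,*
$$\log\Lambda\le2M,\qquad\text{where}\quad M=\sup_{v\in\mathbb R}\Big(\frac{\pi a}{\cosh v}-\sum_j\psi(v-v_j)\Big).$$

*Proof.* By min-max there is a nonzero $f\in PW$ that vanishes at all the points $a\tanh v_j$ and satisfies $\|f\|_J^2\ge\Lambda\|f\|_{J^c}^2$. On $\mathbb C\setminus J^c$ define, with principal branches,
$$w(z)=\sqrt{a^2-z^2},\qquad v(z)=\frac12\log\frac{a+z}{a-z},\qquad B(z)=\prod_j\tanh\frac{v(z)-v_j}2 .$$
The function $v(z)$ maps this domain conformally onto the strip $|\operatorname{Im}v|<\pi/2$. So $B$ has simple zeros at the points $a\tanh v_j$, and $1/B$ is bounded outside any neighbourhood of them. On both sides of $J^c$ we have $|B|=1$ and $\operatorname{Re}w=0$. Moreover $\operatorname{Re}w\ge|\operatorname{Im}z|$ everywhere, because
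$$2(\operatorname{Re}w)^2=|a^2-z^2|+\operatorname{Re}(a^2-z^2)\ge|z|^2-\operatorname{Re}(z^2)=2(\operatorname{Im}z)^2 .$$

It follows that $F=fe^{-\pi w}/B$ is analytic in $\mathbb C\setminus J^c$. Since $e^{\pm i\pi z}f\in H^2_\pm$, its restrictions $F_\pm$ to the two half-planes lie in $H^2_\pm$. Their boundary values are therefore orthogonal. They coincide on $J$, and both have modulus $|f|$ on $J^c$. Hence
$$\int_J|F|^2=-\int_{J^c}F_+\overline{F_-}\le\int_{J^c}|f|^2 .$$
On $J$ we have $w=a/\cosh v$, so $|f|\le e^M|F|$ there. Thus $\|f\|_J^2\le e^{2M}\|f\|_{J^c}^2$. ∎

It remains to choose the points. If $L<3$, take none. Lemma 2 then gives
$$\log\Lambda\le\pi c=\tfrac\pi2Le^LD\le95D.\tag{3}$$

Now let $L\ge3$. The density $\rho(u)=a/\cosh^2u$ has total mass $c$. Integration by parts gives
$$(\psi*\rho)(v)=a\int_{\mathbb R}\frac{\tanh u-\tanh v}{\sinh(u-v)}\,du=a\int_{\mathbb R}\frac{du}{\cosh u\cosh v}=\frac{\pi a}{\cosh v}.\tag{4}$$
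For $|u|\le L/2$ we have $\rho(u)\ge d/(1+e^{-L})^2\ge2D$. Therefore
$$\nu=\rho-D\,1_{[-L/2,\,L/2]}$$
satisfies $\rho/2\le\nu\le a$ and has total mass $c-DL=n$. Let $v_1<\dots<v_{n-1}$ cut $\mathbb R$ into $n$ cells of $\nu$-mass one.

Fix $v$ different from the $v_j$, and split the integral $(\psi*\nu)(v)$ over the cells.

- A cell not containing $v$ contributes at most $\psi(v-v_j)$, where $v_j$ is its endpoint nearest to $v$. Each $v_j$ is used once in this way.
- The cell containing $v$ has mass one and density at most $c/2$. Since $\psi$ decreases and $\psi(t)\le\log(3/t)$ on $(0,1]$, it contributes at most $c\int_0^{1/c}\psi\le\log(9c)$.

Together with (4), this gives
$$\frac{\pi a}{\cosh v}\le(\psi*\nu)(v)+\frac{\pi^2}2D\le\sum_j\psi(v-v_j)+\log(9c)+\frac{\pi^2}2D .$$
By Lemma 2, $\Lambda\le81c^2e^{\pi^2D}$. With (3), this proves the upper bound in (1). ∎

## 4. Proof of (2)

Let $P=VV^*$. All squares are centred at the origin, and $Q$ has area $c$. The numbers $\mu_j(c)$ are also the eigenvalues of $1_QP1_Q$, so min-max applies with $\mathcal H$ the range of $V$. We first locate the level $\frac12$.

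**Lemma 3.** $\ \mu_n\big((\sqrt n-1)^2\big)\le\frac12<\mu_n\big((\sqrt n+1)^2\big)$.

*Proof.* Let $S$ be a square of side $s$, write $\mu_j=\mu_j(s^2)$, and let $N$ be the number of $\mu_j>\frac12$. Computing the traces of $1_SP1_S$ and of its square, we get $\sum\mu_j=s^2$ and
$$\sum_j\mu_j(1-\mu_j)=\int_S\int_{S^c}e^{-\pi|z-\zeta|^2}d\zeta\,dz\le\int_{\mathbb R^2}s(|u_1|+|u_2|)e^{-\pi|u|^2}du=\frac{2s}\pi .$$
Hence
$$|N-s^2|\le\sum_j\min(\mu_j,1-\mu_j)\le\frac{4s}\pi\le\frac{3s}2 .$$
For $s=\sqrt n-1$ this gives $N<(s+1)^2=n$. For $s=\sqrt n+1\ge2$ it gives $N\ge(s-1)^2=n$. ∎

**The upper bound in (2).** This is trivial if $\Delta<1$. Otherwise let $S$ be the square of side $\sqrt n+1$. Its distance from $Q^c$ is $h=(\Delta-1)/2$.

By Lemma 3 there is an $n$-dimensional space of functions $g$ supported in $S$ with $\|Pg\|^2\ge\frac12\|g\|^2$. Young's convolution inequality gives
$$\|Pg\|_{Q^c}\le\|g\|\int_{|u|\ge h}e^{-\pi|u|^2/2}du=2e^{-\pi h^2/2}\|g\|\le\sqrt8\,e^{-\pi h^2/2}\|Pg\| .$$
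The functions $Pg$ form an $n$-dimensional subspace of $\mathcal H$, so $1-\mu_n(c)\le8e^{-\pi h^2}$. ∎

**The lower bound in (2).** Now let $S$ have side $2x_0=\sqrt n-1$. Put $h=(\Delta+1)/2$, so that $x_0+h=\sqrt c/2$.

By min-max and Lemma 3, an optimal $n$-dimensional subspace for $Q$ contains a unit vector $Vf$ with
$$\|Vf\|_{S}^2\le\tfrac12,\qquad\|Vf\|_{Q^c}^2\le1-\mu_n(c).$$
The complement of $S$ is a union of four half-planes, so one of them carries at least $\frac18$ of the mass of $|Vf|^2$. After quarter turns we may assume that it is $\{x>x_0\}$.

Put $\gamma(u)=\varphi(u)^2=\sqrt2e^{-2\pi u^2}$. By Plancherel's theorem,
$$\int|Vf(x,\omega)|^2d\omega=\int|f(t)|^2\gamma(x-t)\,dt .$$
Since $\|f\|=1$, the Cauchy–Schwarz inequality gives
$$\frac1{64}\le\Big(\iint_{x>x_0}|f(t)|^2\gamma(x-t)\,dt\,dx\Big)^2\le\iint_{x>x_0}|f(t)|^2\gamma(x+h-t)\,dt\,dx\cdot\int_{\mathbb R}\frac{\gamma(u)^2}{\gamma(u+h)}du .$$
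The last integral equals $e^{4\pi h^2}$. The factor before it is the mass of $|Vf|^2$ in $\{x>\sqrt c/2\}$, which is at most $1-\mu_n(c)$. ∎

This completes the proof of Theorem 1, and hence of Theorem K.

## 5. Optional complement: the full range and the exact constant

**Theorem 2.**

(a) *The factor $81c^2$ in (1) can be replaced by $e^{42}$. Hence $-\log(1-\lambda_n(c))\asymp1+D$ for all $1\le n<c$.*

(b) *If $c\to\infty$, $d/\log c\to\infty$ and $d/c\to0$, then*
$$-\log(1-\lambda_n(c))=(\pi^2+o(1))\,\frac{c-n}{\log\frac{2c}{c-n}} .$$

For large $c$, the order of magnitude in (a) can also be obtained by combining [K] with [A2]. The formula of [A2] gives (b) as long as the left side is at most $c^{1/3}$. Here both parts follow from the trapezoid rule.

**Lemma 4.** *Let $t_1<\dots<t_k$. Let $\sigma$ equal $1/(t_{j+1}-t_j)$ on each gap $(t_j,t_{j+1})$, and $0$ elsewhere. Then for all $t$,*
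$$(\psi*\sigma)(t)\le1+\sum_j\psi(t-t_j).$$

*Proof.* We may assume that $t$ is not one of the $t_j$. On a gap not containing $t$, convexity shows that the mean of $\psi(t-\cdot)$ is at most the average of its two endpoint values.

Suppose that $t$ divides a gap into pieces of lengths $\alpha$ and $\beta$. We have
$$\int_0^\alpha\psi=\alpha\psi(\alpha)+\int_0^\alpha\frac{u\,du}{\sinh u}\le\alpha\psi(\alpha)+\alpha,$$
and likewise for $\beta$. Since $\psi$ decreases, the mean over this gap is at most
$$1+\frac{\alpha\psi(\alpha)+\beta\psi(\beta)}{\alpha+\beta}\le1+\frac{\psi(\alpha)+\psi(\beta)}2 .$$
Summing over the gaps proves the lemma. ∎

*Proof of (a).* By (3) we may assume $L\ge3$. Keep the points $v_j$ of Section 3, and let $\sigma$ be their function from Lemma 4.

Since $|\rho'|\le2\rho\le4\nu$, the oscillation of $\rho$ on each cell is at most $4$. On a bounded cell the mean of $\rho$ is at most $\sigma+D$. On an unbounded cell its infimum is $0$. Hence $\rho\le\sigma+D+4$ almost everywhere. Now (4) and Lemmas 2 and 4 give
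$$\log\Lambda\le\pi^2(D+4)+2\le\pi^2D+42.\tag{5}$$
This proves (a). ∎

*Proof of (b).* Here $L\to\infty$ and $D\to\infty$. Since $-\log(1-\lambda_n)=\log(1+\Lambda)$, it suffices to match (5) from below.

Fix $\delta\in(0,1)$, and put $k=\lfloor(1-\delta)d\rfloor$, $a'=(n+k)/2$ and $r=\sqrt{aa'}$. Use the coordinate $x=r\tanh(t/2)$. On $J'=[-a',a']$ we have, for large $L$,
$$|t|\le\log\frac{r+a'}{r-a'}\le\log\frac{4c}{\delta d}\le\Big(1+\frac\delta2\Big)L .$$
Let $t_1,\dots,t_k$ be equally spaced from $-(1+\delta)L$ to $(1+\delta)L$, and put $x_j=r\tanh(t_j/2)$. Define
$$b(x)=\prod_j\frac{r(x-x_j)}{r^2-x_jx}=\prod_j\tanh\frac{t-t_j}2 .$$
By Lemma 4, $|b|\le e^{-T}$ on $J'$, where
$$T=\frac{k-1}{2(1+\delta)L}\int_{-\delta L/2}^{\delta L/2}\psi(u)\,du-1=\Big(\frac{1-\delta}{1+\delta}\cdot\frac{\pi^2}4+o(1)\Big)D .$$
The map $x\mapsto r^2/x$ sends $J^c$ into $J'$, and $b(r^2/x)=1/b(x)$. So $|b|\ge e^T$ on $J^c$, and Lemma 1 gives $\Lambda\ge\frac23e^{4T}$. Letting $\delta\to0$ finishes the proof. ∎
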